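\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sem}[1]{\mathopen{[\![}#1\mathclose{]\!]}}
\newcommand{\ps}{^{(*)}}
\newcommand{\lec}{\le_{CKA}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Completeness and Incompleteness Theorems for Concurrent Kleene Algebras with Parallel Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A term $t$ in the operations $0,1,+,\cdot,{}^*,\parallel,{}\ps$ defines a pomset ideal $I(t)$. The axioms of concurrent Kleene algebra are known to be complete for these ideals when parallel iteration ${}\ps$ is omitted. We show that they are incomplete when it is included: the inequality $a\ps\cdot b\ps\le(a+ab)\ps+(ab+b)\ps$ holds for ideals but is not derivable. We also prove that the equational theory of concurrent Kleene algebras is undecidable.

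Nevertheless, completeness extends to a large class of terms of unbounded width. Call $t$ \emph{prefix-tame} if, for each subterm $r\ps$, every prefix of a pomset in $I(r)$ has a positive parallel power in $I(r\ps)$. We prove that if $t$ is prefix-tame, or dually suffix-tame, then for every term $s$ the inclusion $I(s)\subseteq I(t)$ is decidable and implies that $s\le t$ is derivable. For unnested parallel iteration this condition is exact. A family of permitted iterates that is closed under renaming and includes the iterates of sums of letters gives completeness if and only if its members are all prefix-tame or all suffix-tame.
\end{abstract}

\section{Introduction}

A pomset is a finite labelled partial order, taken up to isomorphism. It records the events of a concurrent computation and the dependencies between them. Pomsets can be multiplied in sequence ($\cdot$) or in parallel ($\parallel$), and on sets of pomsets these products have iterations ${}^*$ and ${}\ps$. A term $t$ in $0,1,+,\cdot,{}^*,\parallel,{}\ps$ therefore defines a pomset language $\sem t$. Since independent events may be scheduled one after another, it is natural to pass to the set $I(t)$ of series-parallel pomsets obtained from members of $\sem t$ by adding order. This interpretation satisfies the \emph{exchange law}
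\begin{equation}\label{exch}
(u\parallel v)\cdot(x\parallel y)\le(u\cdot x)\parallel(v\cdot y),
\end{equation}
the characteristic axiom of concurrent Kleene algebra \cite{HMSW}. We call an inequality $s\le t$ \emph{valid} if $I(s)\subseteq I(t)$, and \emph{derivable} if it follows from (\ref{exch}) and the Kleene axioms for the two products.

Gischer \cite{Gischer} proved that valid inequalities without iteration are derivable. Laurence and Struth \cite{LS}, and independently Kapp\'e, Brunet, Silva and Zanasi \cite{KBSZ}, extended this to \emph{bw-rational} terms, which are those not containing ${}\ps$. Brunet, Pous and Struth \cite{BPS} showed validity to be decidable for the same terms. The case of parallel iteration was left open in \cite{LS}. Closed languages are complete for continuous models \cite{MPW}, but that result relies on infinite joins and does not settle the question for the Kleene axioms.

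We answer the question negatively, by proving the following.
\begin{itemize}
\item The inequality
\begin{equation}\label{example}
a\ps\cdot b\ps\le(a+ab)\ps+(ab+b)\ps
\end{equation}
is valid but not derivable (Theorem \ref{counter.thm}).
\item Derivability is $\Sigma^0_1$-complete and validity is $\Pi^0_1$-complete, even for one fixed right side (Theorem \ref{boundary.thm} and Corollary \ref{undec.cor}).
\item Validity remains $\Pi^0_1$-complete for terms without sequential iteration (Proposition \ref{nostar.prop}).
\end{itemize}

The words in $I(t)$ form the language of $t$ read as a shuffle expression. The bare fact that validity is not recursively enumerable can therefore also be extracted from the undecidability of universality for such expressions \cite{Iwama}; see also Hirshfeld \cite{Hirshfeld} and Szepietowski \cite{Szep}. Those results concern the interleaving semantics and do not address derivability from the Kleene axioms. To treat derivability we use effective inseparability, as Kuznetsov \cite{Kuz} and Azevedo de Amorim, Zhang and Gaboardi \cite{AZG} did for Kleene algebra with commutativity conditions.

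\subsection{New completeness theorems for terms with parallel iteration}

It remains to ask how much parallel iteration the completeness theorem can accommodate. Call a term $r$ \emph{prefix-stable} if, whenever $xy\in I(r)$, some parallel power $x\parallel\cdots\parallel x$ with at least one factor lies in $I(r\ps)$. This holds, for instance, if a thread executing $r$ may stop at any point, as with $a+ab$ or $a\cdot b\ps$. It also holds for $a\parallel a$. A term is \emph{prefix-tame} if it applies ${}\ps$ only to prefix-stable terms, with any depth of nesting. Suffix-stable and suffix-tame terms are defined dually. Our main theorems are as follows.
\begin{itemize}
\item If $s$ is any term and $t$ is prefix-tame or suffix-tame, then $s\le t$ is valid if and only if it is derivable, and this is decidable (Theorem \ref{complete.thm}).
\item Let $\R$ be a set of bw-rational terms that is closed under renaming of letters and contains all sums of letters. Completeness holds for the right sides that apply ${}\ps$ only to members of $\R$ if and only if these members are all prefix-stable or all suffix-stable (Theorem \ref{boundary.thm}).
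\end{itemize}

Every bw-rational term is prefix-tame, so the first theorem strengthens the completeness theorem for ideals in \cite{LS,KBSZ}. Its proof does not use that theorem. In (\ref{example}), one summand on the right is prefix-tame and the other is suffix-tame, so the two conditions cannot be mixed.

The earlier proofs construct a term $t'$ with $\sem{t'}=I(t)$. This is impossible for tame terms in general, because $a^ib^j\in I((a+ab)\ps)$ exactly when $j\le i$, whereas the words in $\sem{t'}$ form a regular language. We use a finite approximation of $t$ that depends on $s$. Our rules for splitting terms extend those of \cite{KBSZ}. The idea of obtaining a finite approximation from a well-quasi-order comes from the comparison of finite automata with Petri nets by Jan\v{c}ar, Esparza and Moller \cite{JEM}.

\subsection{Organisation of the paper}

Section \ref{defs.sect} collects definitions and known results. Section \ref{split.sect} shows how a tame term can be split along either product, and Section \ref{complete.sect} deduces the completeness theorem. Section \ref{counter.sect} constructs an algebra in which (\ref{example}) fails. Section \ref{undec.sect} proves the undecidability results and the exactness of tameness. Section \ref{concl.sect} concludes.

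\section{Algebras, pomsets and well-quasi-orders}\label{defs.sect}

\begin{defn}[concurrent Kleene algebras]
A Kleene algebra is an idempotent semiring, ordered by $x\le y\iff x+y=y$, with an operation ${}^*$ satisfying
\[
1+xx^*=1+x^*x=x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y.
\]
A \emph{concurrent Kleene algebra} (CKA) is a Kleene algebra under $0,1,+,\cdot,{}^*$ and a commutative Kleene algebra under $0,1,+,\parallel,{}\ps$, in which (\ref{exch}) holds. Terms are built with these operations from a countably infinite alphabet $\Sigma$. We write $s\lec t$, and call $s\le t$ derivable, if $s\le t$ holds in every CKA.
\end{defn}

We write $x^{(k)}$ for the parallel product of $k$ copies of $x$. A finite set of letters also denotes the sum of those letters.

\begin{defn}[pomsets and ideals]
The pomset $x\parallel y$ is the disjoint union of $x$ and $y$. The pomset $xy$ is obtained from it by placing all of $x$ below all of $y$. From now on, \emph{pomset} means series-parallel pomset, that is, one generated by these products from the letters and the empty pomset $1$. The language $\sem t$ is defined by reading $+$ as union, the products pointwise, and each iteration as a union of powers.

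We write $x\sqsubseteq y$ if $x$ is obtained from $y$ by adding order relations, and put
\[
I(t)=\{x\mid x\sqsubseteq y\text{ for some }y\in\sem t\}.
\]
A set of pomsets that is downward closed under $\sqsubseteq$ is an \emph{ideal}. The inequality $s\le t$ is \emph{valid} if $I(s)\subseteq I(t)$, or equivalently if $\sem s\subseteq I(t)$.
\end{defn}

A \emph{restriction} of $x$ is the pomset induced on a subset of its vertices. A \emph{partition} of $x$ is a partition of its vertices into possibly empty sets, each regarded as a restriction. We write $|x|$ for the number of vertices. A pomset is \emph{sequential}, or \emph{parallel}, if it is the corresponding product of two non-empty pomsets.

\begin{prop}[{\cite{Gischer}; \cite[Sections 2 and 5]{LS}}]\label{facts.prop}\mbox{}
\begin{enumerate}
\item Restrictions of series-parallel pomsets are series-parallel. No pomset is both sequential and parallel. Every pomset is uniquely a sequential product of non-empty non-sequential pomsets. It is also, uniquely up to order, a parallel product of non-empty non-parallel pomsets, called its \emph{components}.
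\item $I(u+v)=I(u)\cup I(v)$, $I(uv)=I(u)I(v)$ and $I(u^*)=I(u)^*$. A pomset lies in $I(u\parallel v)$ if and only if it has a partition into a member of $I(u)$ and a member of $I(v)$. It lies in $I(u\ps)$ if and only if it has a partition into finitely many members of $I(u)$.
\item With the operations described in (2), the ideals over any alphabet form a CKA. In particular, derivable inequalities are valid.
\end{enumerate}
\end{prop}

We refer to the parts of a partition in (2) as \emph{threads}. Membership in $I(t)$ is decidable by recursion on $t$, so validity is a $\Pi^0_1$ property. Derivability is $\Sigma^0_1$, since the axioms are finitely many quasi-identities. Reversing all sequential products preserves both validity and derivability.

\begin{defn}[stable and tame terms]
If $xy\in I(r)$, then $x$ is a \emph{prefix} and $y$ a \emph{suffix} of $r$. The term $r$ is \emph{prefix-stable} if for each prefix $x$ of $r$ there is $k\ge1$ with $x^{(k)}\in I(r\ps)$. A term $t$ is \emph{prefix-tame} if $r$ is prefix-stable for every subterm $r\ps$ of $t$. We write $\T$ for the set of prefix-tame terms. \emph{Suffix-stable} and \emph{suffix-tame} terms are defined in the same way from suffixes.
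\end{defn}

The set $\T$ is closed under subterms and under all operations except ${}\ps$. For each $u\in\T$ there is $u^+\in\T$ with $u^+\lec u$ and $I(u^+)=I(u)\setminus\{1\}$. It is given by $0^+=1^+=0$, $a^+=a$, $(u+v)^+=u^++v^+$ and
\[
(uv)^+=u^+v+uv^+,\quad (u\parallel v)^+=(u^+\parallel v)+(u\parallel v^+),\quad (u^*)^+=u^+u^*,\quad (u\ps)^+=u^+\parallel u\ps.
\]

\subsection{Well-quasi-orders and automata}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence $x_1,x_2,\dots$ has $i<j$ with $x_i\le x_j$. We use the following standard facts \cite{Higman}. Finite products, finite intersections and inverse images of wqos are wqos, and so is any quasi-order containing a wqo. Finite sequences over a wqo are well-quasi-ordered by embedding. Hence finite subsets are well-quasi-ordered by \emph{domination}, where $D'$ dominates $D$ if each element of $D$ is below some element of $D'$. Finally, every subset $L$ of a wqo has a finite \emph{base} $B\subseteq L$, meaning that each element of $L$ is above some element of $B$.

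Kozen \cite{Kozen} proved that every inclusion between regular expressions that holds for languages holds in all Kleene algebras, and that square matrices over a Kleene algebra form a Kleene algebra. We need one consequence.

\begin{lem}\label{auto.lem}
Let $(s_j)_{j\in J}$ be a finite family in a Kleene algebra $K$, and write $e(s)$ for the value at this family of a regular expression $e$ over $J$. Consider a finite nondeterministic automaton over $J$ whose states denote elements of $K$. Suppose that $1\le p$ for each initial state $p$, and that $\ell s_j\le p$ for each transition $\ell\xrightarrow{j}p$. If every word of $e$ leads from an initial state to $p$, then $e(s)\le p$.
\end{lem}

\begin{proof}
Let $\iota$ be the row vector indicating the initial states, $A$ the transition matrix, and $v$ the row vector of states. The $p$-th entry of $\iota A^*$ is a regular expression for the words leading to $p$, so $e(s)\le(\iota A(s)^*)_p$. By hypothesis $\iota\le v$ and $vA(s)\le v$. The induction axiom for matrices gives $\iota A(s)^*\le v$.
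\end{proof}

\section{Splitting a tame term along a product}\label{split.sect}

\subsection{Summary of the proof of completeness}

To derive $s_1s_2\le t$, we describe how a pomset $x\in\sem{s_1}$ can begin an execution of $t$. When $t$ contains ${}\ps$, there is no bound on the number of threads that $x$ may leave unfinished. Prefix-stability allows surplus threads to be regrouped into finished ones (Lemma \ref{weight.lem}). It follows that pomsets are well-quasi-ordered by the ways in which they can begin an execution (Lemma \ref{system.lem}). Finitely many members of $\sem{s_1}$ then represent all the worst cases, and an induction on the left side turns these representatives into a derivation (Lemma \ref{sample.lem}). The argument is the same for both products.

\subsection{Weights of prefixes}

The exponent in the definition of prefix-stability depends on the prefix. Lemma \ref{weight.lem} removes this dependence and lets different prefixes be combined.

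\begin{lem}\label{weight.lem}
Let $r$ be prefix-stable. There are a finite abelian group $G$ and a map $g$ from the prefixes of $r$ to $G$ such that
\[
g(x_1)+\cdots+g(x_n)=0\ \Rightarrow\ x_1\parallel\cdots\parallel x_n\in I(r\ps).
\]
\end{lem}

\begin{proof}
Let $Z$ be the set of components of members of $\sem r$. For $z,z'\in Z$, write $z\approx z'$ if $z$ and $z'$ lie in $\sem u$ for exactly the same subterms $u$ of $r\ps$. This equivalence has finite index. For such a subterm $u$ and any pomset $q$,
\begin{equation}\label{swap}
z\approx z'\text{ and }z\parallel q\in\sem u\ \Rightarrow\ z'\parallel q\in\sem u.
\end{equation}
For $q=1$ this is the definition. For $q\ne1$ we use induction on $u$. Here $z\parallel q$ is parallel, so $u$ is not a constant or a letter. Sums are immediate. If $u$ is a sequential product or iterate, then $z\parallel q$ is supplied by a single factor and the other factors supply $1$. If $u$ is a parallel product or iterate, then $z$ is a component of the pomset supplied by one factor. In each case the inductive hypothesis applies to that factor.

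Call $z\in Z$ \emph{irreducible} if $z\sqsubseteq z_1\parallel\cdots\parallel z_n$ with all $z_i\in Z$ implies $n=1$. The \emph{kind} of an irreducible $z$ is the set of $\approx$-classes of those $z'\in Z$ with $z\sqsubseteq z'$. There are finitely many kinds.

Let $x$ be a prefix of $r$. Then $x^{(k)}\sqsubseteq q$ for some $k\ge1$ and $q\in\sem{r\ps}$. Each component of $q$ has a connected comparability graph, so it lies within one copy of $x$. Thus $x\sqsubseteq z_1\parallel\cdots\parallel z_n$ for some $z_i\in Z$. We fix such an expression with $n$ maximal, so that every $z_i$ is irreducible.

Now choose one irreducible $z$ of each kind. It is a prefix of $r$, because $zq\sqsubseteq z\parallel q$. Passing to a common multiple, we find one $k\ge1$ such that each chosen $z$ satisfies $z^{(k)}\sqsubseteq q_z$ for some $q_z\in\sem{r\ps}$. By irreducibility, $q_z=z'_1\parallel\cdots\parallel z'_k$ with $z'_i\in Z$ and $z\sqsubseteq z'_i$. If $y_1,\dots,y_k$ are irreducible and have the same kind as $z$, then $y_i\sqsubseteq z''_i$ for some $z''_i\approx z'_i$. Hence $y_1\parallel\cdots\parallel y_k\in I(r\ps)$ by (\ref{swap}).

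Let $g(x)$ count, modulo $k$, the factors of each kind in the expression fixed for $x$. If the $g(x_i)$ have sum $0$, then the irreducible factors of all the $x_i$ can be arranged in groups of $k$ of equal kind. The product of each group lies in $I(r\ps)$, and so does $x_1\parallel\cdots\parallel x_n$.
\end{proof}

\subsection{Splitting systems}

In the rest of this section, $\circ$ is a fixed one of the products $\cdot$ and $\parallel$. In either case
\begin{equation}\label{exch2}
(u\parallel v)\circ(u'\parallel v')\lec(u\circ u')\parallel(v\circ v').
\end{equation}
Also, every restriction of $x\circ y$ is the $\circ$-product of a restriction of $x$ and a restriction of $y$.

\begin{defn}[cuts and splitting systems]
A set $P\subseteq\T$ \emph{splits} a term $p$ if for every pomset $x\ne1$ there is a finite set of pairs $(\ell,m)\in P\times\T$, called the \emph{cuts of $p$ at $x$}, such that
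\begin{itemize}
\item[(C1)] every cut satisfies $x\in I(\ell)$ and $\ell\circ m\lec p$;
\item[(C2)] if $x\circ y\in I(p)$, then $y\in I(m)$ for some cut $(\ell,m)$.
\end{itemize}
Put $\tau_P(x)=\{\ell\in P\mid x\in I(\ell)\}$, and write $x\preceq_Px'$ if $\tau_P(x)\subseteq\tau_P(x')$. The set $P$ is a \emph{splitting system} for $t$ if
\begin{itemize}
\item[(S1)] $P$ splits $t$ and every member of $P$;
\item[(S2)] for each $\ell\in P$, all pomsets in $I(\ell)$ are non-empty prefixes of $t$;
\item[(S3)] every $\tau_P(x)$ is finite, and $\preceq_P$ is a wqo.
\end{itemize}
\end{defn}

\begin{lem}\label{system.lem}
Every prefix-tame term has a splitting system.
\end{lem}

\begin{proof}
We use induction on $t$. If $I(t)=\emptyset$ or $t=1$, take $P=\emptyset$. If $t$ is a letter $a$, take $P=\{a\}$, with the single cut $(a,1)$ at $x=a$ and no cuts elsewhere.

Otherwise, let $P_u,P_v$ be splitting systems for the immediate subterms, with orders $\preceq_u,\preceq_v$. In each case below, the sets of cuts are finite because $x$ has finitely many partitions. The set $\tau_P(x)$ is finite because, apart from one explicit term, its members are assembled from at most $|x|$ members of the sets $\tau_{P_u}(x')$ and $\tau_{P_v}(x')$, with $x'$ ranging over restrictions of $x$. For (S3) it thus suffices to find a wqo contained in $\preceq_P$.

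\emph{Case $t=u+v$.} Take $P=P_u\cup P_v$. The cuts of $t$ are those of $u$ and $v$. Condition (S2) is inherited, and $\preceq_P$ contains the intersection of $\preceq_u$ and $\preceq_v$.

\emph{Case $t=u\parallel v$.} Take $P=P_u\cup P_v\cup\{\ell\parallel\ell'\mid\ell\in P_u,\ \ell'\in P_v\}$. For (S1) we must split $p\parallel p'$, where $p\in P_u\cup\{u\}$ and $p'\in P_v\cup\{v\}$. For each partition of $x$ into non-empty $x_1,x_2$, and all cuts $(\ell,m)$ of $p$ at $x_1$ and $(\ell',m')$ of $p'$ at $x_2$, take $(\ell\parallel\ell',m\parallel m')$. Take also $(\ell,m\parallel p')$ for each cut $(\ell,m)$ of $p$ at $x$, and $(\ell',p\parallel m')$ for each cut $(\ell',m')$ of $p'$ at $x$. Then (C1) follows from (\ref{exch2}). If $x\circ y\in I(p\parallel p')$, it has threads $x_1\circ y_1\in I(p)$ and $x_2\circ y_2\in I(p')$, and (C2) follows from (C2) for those threads that meet $x$.

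If $x$ has a partition $x_1,x_2$ with $x_1y_1\in I(u)$ and $x_2y_2\in I(v)$, then $x(y_1\parallel y_2)\in I(t)$. Since $I(u)$ and $I(v)$ are non-empty, this gives (S2). For (S3), let $D(x)$ be the finite set of pairs $(x_1,x_2)$ that partition $x$, with pairs ordered by the product of $\preceq_u$ and $\preceq_v$. If $x\preceq_ux'$, $x\preceq_vx'$ and $D(x')$ dominates $D(x)$, then $x\preceq_Px'$.

\emph{Case $t=uv$, where $\circ$ is sequential.} Take $P=P_u\cup\{u\ell\mid\ell\in P_v\}$. For $p\in P_v\cup\{v\}$, the cuts of $up$ at $x$ are
\begin{itemize}
\item $(\ell,mp)$, for each cut $(\ell,m)$ of $u$ at $x$;
\item $(u\ell,m)$, for each factorisation $x=x_1x_2$ with $x_1\in I(u)$ and $x_2\ne1$, and each cut $(\ell,m)$ of $p$ at $x_2$.
\end{itemize}
Condition (C1) is immediate. Suppose $xy=q_1q_2$ with $q_1\in I(u)$ and $q_2\in I(p)$. By unique factorisation, either $q_1=xy_1$ and $y=y_1q_2$, or $x=q_1x_2$ and $q_2=x_2y$ with $x_2\ne1$. This gives (C2). Condition (S2) holds since $I(v)\ne\emptyset$. For (S3), let $D(x)=\{x_2\mid x=x_1x_2\text{ for some }x_1\in I(u)\}$, with elements ordered by $\preceq_v$. If $x\preceq_ux'$ and $D(x')$ dominates $D(x)$, then $x\preceq_Px'$.

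\emph{Case $t=u^*$, where $\circ$ is sequential.} Take $P=\{u^*\ell\mid\ell\in P_u\}$. The cuts of $t$ at $x$ are the pairs $(u^*\ell,mu^*)$, where $x=x_1x_2$ with $x_1\in I(u^*)$ and $x_2\ne1$, and $(\ell,m)$ is a cut of $u$ at $x_2$. Condition (C1) holds since $u^*uu^*\lec u^*$. For (C2), write $xy$ as a product of members of $I(u)$ and consider the last factor that meets $x$. Each $u^*\ell$ is now split by the two rules of the previous case, with $u^*$ in place of $u$ and $\ell$ in place of $p$. Condition (S2) is clear. For (S3), use domination of the sets $D(x)$ of the previous case, formed with $I(u^*)$ and ordered by $\preceq_u$.

\emph{Case $t=uv$ or $t=u^*$, where $\circ$ is parallel.} For $t=uv$, let $w=u^+v^+$, and let $P$ consist of $w$, together with $P_u$ if $1\in I(v)$ and $P_v$ if $1\in I(u)$. For $t=u^*$, let $w=u^+u^+u^*$ and $P=\{w\}\cup P_u$. All members of $I(w)$ are sequential, so $x\parallel y\in I(w)$ with $x\ne1$ forces $y=1$. Thus $w$ is split by giving it the single cut $(w,1)$ at each $x\in I(w)$. Every non-empty member of $I(t)$ lies in $I(w)$, or in the ideal of a subterm whose system was included in $P$. The term $w$ and these subterms are all derivably below $t$. So we may take their cuts as the cuts of $t$, and conclude as for a sum.

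\emph{Case $t=u\ps$.} Take
\[
P=\{t\parallel\ell_1\parallel\cdots\parallel\ell_n\mid n\ge1,\ \ell_i\in P_u\}.
\]
We must split $p=t\parallel p_1\parallel\cdots\parallel p_n$, where $n\ge0$ and $p_i\in P_u$. Partition $x$ into non-empty parts $x_1,\dots,x_j$. Assign to each $x_h$ a term $q_h$, which is either $u$ or some $p_i$, using each index $i$ at most once. Choose a cut $(\ell_h,m_h)$ of $q_h$ at $x_h$, and let $p'$ be the parallel product of the unused $p_i$. The cuts of $p$ at $x$ are all the resulting pairs
\[
(t\parallel\ell_1\parallel\cdots\parallel\ell_j,\ \ t\parallel m_1\parallel\cdots\parallel m_j\parallel p').
\]
By (\ref{exch2}), the $\circ$-product of such a pair is derivably below $t\parallel t\parallel q_1\parallel\cdots\parallel q_j\parallel p'$, and hence below $p$. As $1\in I(t)$, this proves (C1). If $x\circ y\in I(p)$, it has a partition into one thread from each $I(p_i)$ and further threads from $I(u)$. Let $x_h\circ y_h$ be the threads that meet $x$, and choose cuts with $y_h\in I(m_h)$. The other threads lie within $y$ and are covered by $t\parallel p'$. This proves (C2). Condition (S2) follows as for a parallel product.

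It remains to prove (S3), and here we use that $u$ is prefix-stable. Let $g$ be given by Lemma \ref{weight.lem} for $u$. Let $D(x)$ be the finite set of sequences $(x_1,\dots,x_n)$ of non-empty prefixes of $u$ such that $x$ has a partition $x_0,x_1,\dots,x_n$ with $x_0\in I(t)$. Put $(x_1,\dots,x_n)\le(x'_1,\dots,x'_{n'})$ if $\sum_ig(x_i)=\sum_hg(x'_h)$ and there is an increasing injection $f$ with
\[
x_i\preceq_ux'_{f(i)}\quad\text{and}\quad g(x_i)=g(x'_{f(i)})\qquad(1\le i\le n).
\]
Since $G$ is finite, this is a wqo by Higman's lemma.

Suppose that $D(x')$ dominates $D(x)$ and that $x\in I(t\parallel\ell_1\parallel\cdots\parallel\ell_n)$ with $\ell_i\in P_u$. By (S2) for $u$, there is $(x_i)\in D(x)$ with $x_i\in I(\ell_i)$. Choose $(x'_h)\in D(x')$ above it. Then $x'_{f(i)}\in I(\ell_i)$. The parts $x'_h$ outside the image of $f$ have total weight $0$, so their parallel product lies in $I(t)$ by Lemma \ref{weight.lem}. The restriction of $x'$ to those parts has at least as much order as this product, so it also lies in $I(t)$. Hence
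\[
x'\in I(t\parallel t\parallel\ell_1\parallel\cdots\parallel\ell_n)=I(t\parallel\ell_1\parallel\cdots\parallel\ell_n).
\]
Thus $x\preceq_Px'$, as required.
\end{proof}

\section{Valid inequalities with a tame right side are derivable}\label{complete.sect}

We now cover an arbitrary term by finitely many pieces, each of which derivably satisfies the same upper bounds as one of its pomsets.

\begin{defn}[samples]
Let $U\subseteq\T$ be finite. A \emph{$U$-sample} of a term $s$ is a finite family of pairs $(s_j,x_j)$, with $s_j$ a term and $x_j\in\sem s$, such that $s\lec\sum_js_j$ and
\[
x_j\in I(u)\ \Rightarrow\ s_j\lec u\qquad\text{for all $j$ and all $u\in U$.}
\]
\end{defn}

\begin{lem}\label{sample.lem}
Every term has a $U$-sample for every finite $U\subseteq\T$.
\end{lem}

\begin{proof}
We use induction on $s$, for all $U$ simultaneously. For $s=0$ take the empty family. If $s$ is $1$ or a letter, take the pair $(s,s)$; for such $s$, a direct induction on $u$ shows that $s\in I(u)$ implies $s\lec u$. For a sum, take the union of samples of the summands.

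In the remaining cases $s$ is a product or an iterate. Let $\circ$ be the product concerned. Let $P$ be the union of $U\cup\{1\}$ with a splitting system, for $\circ$, of each member of $U$. Then $P$ splits each of its members. We extend the cuts to $x=1$ by giving each $p\in P$ the single cut $(1,p)$ there; conditions (C1) and (C2) still hold. The sets $\tau(x)=\tau_P(x)$ are finite. The order $\preceq_P$ is a finite intersection of wqos, and hence a wqo. Bases below refer to this order.

\emph{Suppose $s=s'\circ s''$.} Let $B$ be a finite base of $\sem{s'}$. Put $U'=\bigcup_{x\in B}\tau(x)$, and let $U''$ consist of the right entries of the cuts of members of $U$ at members of $B$. These are finite subsets of $\T$. Take a $U'$-sample $(s'_i,x_i)$ of $s'$ and a $U''$-sample $(s''_j,y_j)$ of $s''$. Choose $\bar x_i\in B$ with $\tau(\bar x_i)\subseteq\tau(x_i)$. We claim that the pairs $(s'_i\circ s''_j,\ \bar x_i\circ y_j)$ form a $U$-sample of $s$.

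Distributivity gives $s\lec\sum_{i,j}s'_i\circ s''_j$. Suppose that $\bar x_i\circ y_j\in I(u)$ with $u\in U$. Some cut $(\ell,m)$ of $u$ at $\bar x_i$ has $y_j\in I(m)$, and so $s''_j\lec m$. Also $\ell\in\tau(\bar x_i)\subseteq U'\cap\tau(x_i)$, so $s'_i\lec\ell$. Thus $s'_i\circ s''_j\lec\ell\circ m\lec u$.

\emph{Suppose $s$ is the $\circ$-iterate of $s'$.} Let $B$ be a finite base of $\sem s$ containing $1$. Put $V=\bigcup_{x\in B}\tau(x)$, and let $U'$ consist of the right entries of the cuts of members of $V$ at members of $B$. Take a $U'$-sample $(s_j,y_j)_{j\in J}$ of $s'$.

Define a deterministic automaton over $J$ with state set $B$ and initial state $1$. On the letter $j$, it moves from $x$ to a chosen $x'\in B$ with $\tau(x')\subseteq\tau(x\circ y_j)$. Such a state exists because $x\circ y_j\in\sem s$. Let $e_x$ be a regular expression for the words leading to $x$. Let $E_x$ be the term obtained from $e_x$ by substituting $s_j$ for $j$ and using $\circ$ and its iteration. The languages of the $e_x$ cover $J^*$, so Kozen's theorem gives $s\lec\sum_{x\in B}E_x$.

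Define also a nondeterministic automaton over $J$ with state set $V$ and initial states $\tau(1)$. It has a transition $\ell\xrightarrow{j}p$ whenever $\ell\circ s_j\lec p$. We claim that if a word leads the first automaton to $x$, then for every $p\in\tau(x)$ it can lead the second to $p$.

This is clear for the empty word. Suppose that the first automaton moves from $x$ to $x'$ on $j$, and let $p\in\tau(x')$. Then $x\circ y_j\in I(p)$, so some cut $(\ell,m)$ of $p$ at $x$ has $y_j\in I(m)$. As $m\in U'$, we have $s_j\lec m$, and hence $\ell\circ s_j\lec p$. Thus $\ell\xrightarrow{j}p$ is a transition with $\ell\in\tau(x)$. The claim follows by induction on the length of the word.

Every initial state $p$ satisfies $1\lec p$. We may therefore apply Lemma \ref{auto.lem} to the Kleene algebra of terms modulo derivable equality, with product $\circ$. It gives $E_x\lec p$ for all $p\in\tau(x)$. Since $U\subseteq P$, the pairs $(E_x,x)$ with $x\in B$ form a $U$-sample of $s$.
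\end{proof}

We can now prove the completeness theorem.

\begin{thm}[completeness for tame right sides]\label{complete.thm}
Let $s$ be any term, and let $t$ be prefix-tame or suffix-tame. Then
\[
I(s)\subseteq I(t)\iff s\lec t,
\]
and one algorithm decides this condition for all such pairs. In particular, two terms that are each prefix-tame or suffix-tame define the same ideal if and only if they are equal in every CKA.
\end{thm}

\begin{proof}
By reversal we may assume $t\in\T$. Derivability implies validity by Proposition \ref{facts.prop}. Conversely, suppose $I(s)\subseteq I(t)$, and take a $\{t\}$-sample $(s_j,x_j)$ of $s$. Each $x_j$ lies in $I(t)$, so $s\lec\sum_js_j\lec t$.

To decide the condition, search simultaneously for a derivation of $s\le t$ and for a pomset in $I(s)\setminus I(t)$. Exactly one search succeeds.
\end{proof}

\section{A valid inequality that fails in a concurrent Kleene algebra}\label{counter.sect}

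Inequality (\ref{example}) is valid. Indeed, $a^{(i)}b^{(j)}\sqsubseteq(ab)^{(j)}\parallel a^{(i-j)}$ when $j\le i$, and the case $i\le j$ is symmetric. We refute it by changing the sequential operations in a quotient of the algebra of ideals over $\{a,b\}$.

\begin{defn}[big and wide ideals]
For a pomset $x$ over $\{a,b\}$, let $|x|_a$ and $|x|_b$ count its labels. Let $\nu(x)$ be the largest number of disjoint pairs each consisting of an $a$-vertex and a $b$-vertex above it. Put
\[
\delta(x)=\min(|x|_a,|x|_b)-\nu(x).
\]
An ideal is \emph{big} if $\delta$ is unbounded on it. It is \emph{$a$-wide} if there is a constant $c$ such that, for arbitrarily large $n$, it contains a pomset consisting of an antichain of $n$ vertices labelled $a$ and at most $c$ other vertices. We define \emph{$b$-wide} in the same way.
\end{defn}

\begin{lem}\label{wide.lem}
Let $L,L'$ be non-empty ideals. Operations are taken in the algebra of ideals.
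\begin{enumerate}
\item $L+L'$ is big if and only if $L$ or $L'$ is. If $L$ is big, then so are $LL'$, $L'L$, $L\parallel L'$, $L^*$ and $L\ps$.
\item Each of $L+L'$, $LL'$ and $L\parallel L'$ is $a$-wide if and only if $L$ or $L'$ is. Also $L^*$ is $a$-wide if and only if $L$ is. The same holds for $b$.
\item If $L$ is $a$-wide and $L'$ is $b$-wide, then $L\parallel L'$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying by a fixed pomset $y$ lowers $\delta$ by at most $|y|$, which gives (1). For (2), multiplication by a fixed pomset adds a bounded number of vertices. Conversely, an antichain in a sequential product lies in one factor, and in a partition into two threads, one thread receives at least half of it. For (3), let $x,x'$ be witnesses with constants $c,c'$. Then $\nu(x\parallel x')\le c+c'$, while both labels occur arbitrarily often.
\end{proof}

\begin{thm}[the axioms are incomplete]\label{counter.thm}
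There is a CKA in which the valid inequality (\ref{example}) fails.
\end{thm}

\begin{proof}
Let $\top$ be the ideal of all pomsets over $\{a,b\}$. It is big, $a$-wide and $b$-wide. By Lemma \ref{wide.lem}(1), identifying all big ideals with $\top$ is a congruence. The quotient $K_0$ consists of $\top$ and the ideals that are not big. It inherits all identities. It also satisfies the induction axioms: they are trivial when the upper bound is $\top$, and otherwise they are statements about inclusion of ideals. So $K_0$ is a CKA. Lemma \ref{wide.lem}(2) holds in $K_0$ for all sums, and for products and iterates whose value is not $\top$.

Say that $(L,L')$ is a \emph{clash} if $L$ is $a$-wide and $L'$ is $b$-wide. Let $K$ be $K_0$ with its sequential operations replaced by
\[
L\bullet L'=\begin{cases}\top&\text{if $(L,L')$ is a clash,}\\LL'&\text{otherwise,}\end{cases}
\qquad
L^\bullet=\begin{cases}\top&\text{if $(L,L)$ is a clash,}\\L^*&\text{otherwise.}\end{cases}
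\]
We check the axioms that mention these operations. Neither $0$ nor $1$ occurs in a clash, so the zero and unit laws hold. The other axioms are then trivial if an argument is $0$, and we assume that none is.

\emph{Semiring laws.} Distributivity holds because a sum is $a$-wide, or $b$-wide, exactly when a summand is. Both bracketings of $L\bullet L'\bullet L''$ equal $\top$ if some factor clashes with a later one, and both equal $LL'L''$ otherwise.

\emph{Unfolding.} If $L^\bullet=\top$, then $L\bullet L^\bullet=L^\bullet\bullet L=\top$. Otherwise $L^\bullet=L^*\ne\top$ and $(L,L)$ is not a clash. Then neither $(L,L^*)$ nor $(L^*,L)$ is a clash, and the laws hold as in $K_0$.

\emph{Induction.} Suppose $L\bullet Y\le Y$, where we may assume $Y\ne\top$. Then $(L,Y)$ is not a clash and $LY\le Y$. Hence $L^*Y\le Y$, and so $L^*\ne\top$. If $L$ were $b$-wide, then $Y$ would be too. It follows that $(L,L)$ is not a clash, so $L^\bullet=L^*$. Nor is $(L^*,Y)$ a clash, and thus $L^\bullet\bullet Y=L^*Y\le Y$. The other induction axiom is symmetric.

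\emph{Exchange.} We may assume $(u\bullet x)\parallel(v\bullet y)\ne\top$. Then neither $(u,x)$ nor $(v,y)$ is a clash, and in $K_0$ we have
\[
(u\parallel v)(x\parallel y)\le ux\parallel vy\ne\top.
\]
In particular, neither $u\parallel v$ nor $x\parallel y$ is $\top$. It suffices to show that $(u\parallel v,x\parallel y)$ is not a clash. Suppose that it is, and by symmetry that $u$ is $a$-wide. Then $x$ is not $b$-wide, so $y$ is. Hence $ux$ is $a$-wide and $vy$ is $b$-wide. Lemma \ref{wide.lem}(3) gives $ux\parallel vy=\top$, a contradiction.

Thus $K$ is a CKA. Interpret $a,b$ as $\{a\},\{b\}$. The values of $a\ps$ and $b\ps$ clash, so the left side of (\ref{example}) is $\top$. On the right, $\{a\}\bullet\{b\}=\{ab\}$, and $\delta$ vanishes on both $I((a+ab)\ps)$ and $I((ab+b)\ps)$. Hence the right side is not $\top$.
\end{proof}

\section{Undecidability and the exactness of tameness}\label{undec.sect}

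\subsection{Unstable terms compare numbers}

Lemma \ref{compare.lem} extracts an exact comparison from any failure of stability in a bw-rational term.

\begin{lem}\label{compare.lem}
Let $r$ be bw-rational, let $\Gamma$ be its set of letters, and let $\#\notin\Gamma$ be a letter.
\begin{enumerate}
\item If $r$ is not suffix-stable, there are pomsets $X,Y$ over $\Gamma$ such that, for all $i,j\ge0$,
\[
X^{(i)}\,\#\,Y^{(j)}\in I\big((\Gamma\ps\#)\parallel r\ps\big)\iff j\le i.
\]
When $j\le i$, membership persists if $r\ps$ is replaced by $(1+r)^{(k)}$ with $k\ge j|Y|$.
\item If $r$ is not prefix-stable, there are pomsets $X',Y'$ over $\Gamma$ such that, for all $i,j\ge0$,
\[
X'^{(i)}\,\#\,Y'^{(j)}\in I\big((\#\,\Gamma\ps)\parallel r\ps\big)\iff i\le j.
\]
When $i\le j$, membership persists if $r\ps$ is replaced by $(1+r)^{(k)}$ with $k\ge i|X'|$.
\end{enumerate}
\end{lem}

\begin{proof}
By reversal it suffices to prove (1). Choose $xy\in I(r)$ such that no positive parallel power of $y$ lies in $I(r\ps)$. Let $S$ be the set of $(i,j)\in\mathbb N^2$ such that some restriction of $x^{(i)}y^{(j)}$ containing all of $y^{(j)}$ lies in $I(r\ps)$. This set is closed under addition. It contains $(1,0)$ and $(1,1)$, and contains no $(0,j)$ with $j\ge1$.

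We show that $S$ is finitely generated. A \emph{piece} is a non-empty set of vertices of $x$ or of $y$, with its induced order. A \emph{pattern} is a multiset of pieces $A_1,\dots,A_p$ of $x$ and $B_1,\dots,B_q$ of $y$ such that
\[
(A_1\parallel\cdots\parallel A_p)(B_1\parallel\cdots\parallel B_q)\in I(r).
\]
Since $r$ is bw-rational, the antichains in members of $I(r)$ have bounded size. So $p$ and $q$ are bounded, and there are finitely many patterns.

We claim that $(i,j)\in S$ if and only if one can choose $i$ families of disjoint pieces of $x$, $j$ partitions of $y$ into pieces, and a multiset of patterns, so that each piece occurs as often in the families and partitions as it does in the patterns. Given a partition into threads, we obtain such a choice by intersecting each thread with each copy of $x$ and $y$. Conversely, given such a choice, distribute the pieces among the patterns. The vertices allotted to a pattern carry at least the order of that pattern, so they form a thread in $I(r)$. This proves the claim.

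Thus $S$ is a linear image of the set of solutions in $\mathbb N$ of a finite homogeneous system of linear equations with integer coefficients. By Gordan's lemma it is finitely generated. Every non-zero generator has a positive first coordinate. Choose one, $(i_0,j_0)$, with $j_0/i_0$ maximal, and note that $j_0>0$. Then $(ii_0,jj_0)\in S$ if and only if $j\le i$. Necessity follows from maximality, and sufficiency from $(1,0)\in S$.

Put $X=x^{(i_0)}$ and $Y=y^{(j_0)}$. In $X^{(i)}\#Y^{(j)}$, a thread in $I(\Gamma\ps\#)$ consists of $\#$ and an arbitrary set of vertices below it. So the stated membership is equivalent to $(ii_0,jj_0)\in S$. Finally, threads of $r$ that do not meet $Y^{(j)}$ can be transferred to $\Gamma\ps$, which leaves at most $j|Y|$ of them.
\end{proof}

\subsection{Encoding two-counter machines}

We use deterministic two-counter machines \cite{Minsky} that start with both counters zero and have an accepting and a rejecting halting state. For each transition and each counter, the permitted pairs of old and new values form one of the sets
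\begin{equation}\label{moves}
\{(n,n)\mid n\ge0\},\quad\{(n,n+1)\mid n\ge0\},\quad\{(n+1,n)\mid n\ge0\},\quad\{(0,0)\}.
\end{equation}

\begin{defn}[admissible families]
A set $\R$ of bw-rational terms is \emph{admissible} if it is closed under permutations of $\Sigma$ and contains every finite sum of letters. We write $T(\R)$ for the set of terms that apply ${}\ps$ only to members of $\R$.
\end{defn}

\begin{lem}\label{machine.lem}
Suppose that an admissible $\R$ contains a term $r$ that is not suffix-stable and a term $r'$ that is not prefix-stable, possibly with $r=r'$. Then there are a term $t\in T(\R)$ and a computable map $M\mapsto s_M$ from machines to terms such that
\begin{enumerate}
\item $s_M\le t$ is valid if and only if $M$ does not accept;
\item if $M$ rejects, then $s_M\lec t$.
\end{enumerate}
\end{lem}

\begin{proof}
For each parity $\pi\in\{0,1\}$ and counter $c\in\{1,2\}$, take renamed copies $r_{\pi c}$ of $r$ and $r'_{\pi c}$ of $r'$. Choose their eight alphabets $\Gamma_{\pi c},\Gamma'_{\pi c}$ to be pairwise disjoint, and take two further letters $\#_0,\#_1$ as separators. Let $\Omega$ be the set of all these letters. Parity subscripts are read modulo $2$. Lemma \ref{compare.lem} supplies pomsets $X_{\pi c},Y_{\pi c},X'_{\pi c},Y'_{\pi c}$ and eight \emph{tests}
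\[
(\Gamma_{\pi c}\ps\,\#_\pi)\parallel r_{\pi c}\ps,\qquad(\#_\pi\,(\Gamma'_{\pi c})\ps)\parallel(r'_{\pi c})\ps.
\]
For $v=(v_1,v_2)\in\mathbb N^2$, put
\[
\Out_\pi(v)=\mathop{\big\Vert}_{c}\big(X_{\pi c}^{(v_c)}\parallel(X'_{\pi c})^{(v_c+1)}\big),\qquad
\In_\pi(v)=\mathop{\big\Vert}_{c}\big(Y_{\pi c}^{(v_c+1)}\parallel(Y'_{\pi c})^{(v_c)}\big).
\]
Restrict $\Out_\pi(u)\,\#_\pi\,\In_\pi(v)$ to the letters of a test with indices $\pi,c$. For the first form of test, the result lies in the ideal of the test exactly when $v_c<u_c$. For the second form, it does so exactly when $u_c<v_c$.

A \emph{trial} of $M$ is a path $e_1\cdots e_n$ in the control graph from the initial to the accepting state, together with old and new counter vectors $v_h,u_h$ permitted by each $e_h$. Put $u_0=(0,0)$. A trial is a computation precisely when $u_{h-1}=v_h$ for $1\le h\le n$. Its \emph{code} is the pomset
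\[
\#_0\,L_0\,\#_1\,L_1\,\#_2\cdots L_n\,\#_{n+1},\qquad L_0=\Out_1(u_0),\quad L_h=\In_h(v_h)\parallel\Out_{h+1}(u_h).
\]
By (\ref{moves}), the possible layers $L_h$ for a given transition and parity are defined by a term. It is the parallel product of a fixed pomset with at most two parallel iterates of fixed pomsets. The paths, with each transition marked by its parity, form a regular language. By substitution we can therefore compute a term $s_M$ for which $\sem{s_M}$ is the set of codes.

For a test $T$ of parity $\pi$, let $\Delta_T$ consist of the letters of $\Omega$ that are not separators and do not occur in $T$. Define
\[
t=\sum_T\ \Omega\ps\cdot\#_{\pi+1}\cdot(T\parallel\Delta_T\ps)\cdot\#_{\pi+1}\cdot\Omega\ps .
\]
This term lies in $T(\R)$ and does not depend on $M$. A member of $I(T\parallel\Delta_T\ps)$ contains exactly one separator, namely $\#_\pi$. So a code lies in the ideal of the summand for $T$ if and only if, for some $h\equiv\pi$ with $1\le h\le n$, the restriction of $L_{h-1}\#_hL_h$ to the letters of $T$ lies in $I(T)$. The parts $\In_{h-1}$ and $\Out_{h+1}$ have the other parity and disappear in this restriction. Hence a code lies in $I(t)$ if and only if $u_{h-1}\ne v_h$ for some $h$. This proves (1).

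Suppose now that $M$ rejects, and let $N$ bound the counters in its computation. In any trial, take the least $h$ with $u_{h-1}\ne v_h$. By determinism, $u_{h-1}$ occurs in the computation of $M$, so its entries are at most $N$. In the test that detects this mismatch, the exponent of $Y$ or of $X'$, as appropriate, is at most $N+1$.

Put $k=(N+1)\max(|Y|,|X'|)$. Obtain $t_k$ from $t$ by replacing the factor $\rho\ps$ of each test, where $\rho$ is its copy of $r$ or $r'$, by $(1+\rho)^{(k)}$. By Lemma \ref{compare.lem}, $s_M\le t_k$ is valid. The term $t_k$ applies ${}\ps$ only to sums of letters, so it is prefix-tame. Theorem \ref{complete.thm} now gives $s_M\lec t_k\lec t$.
\end{proof}

\subsection{The boundary of completeness}

The following theorem shows that, for unnested parallel iteration, completeness and decidability both end exactly where tameness does.

\begin{thm}[tameness is exact for admissible families]\label{boundary.thm}
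For an admissible family $\R$, the following are equivalent.
\begin{enumerate}
\item All members of $\R$ are prefix-stable, or all members of $\R$ are suffix-stable.
\item For every term $s$ and every $t\in T(\R)$, if $s\le t$ is valid then it is derivable.
\item For every $t\in T(\R)$, the set $\{s\mid I(s)\subseteq I(t)\}$ is decidable.
\item For every $t\in T(\R)$, the set $\{s\mid s\lec t\}$ is decidable.
\end{enumerate}
If these conditions fail, there is a single $t\in T(\R)$ for which the set in (3) is $\Pi^0_1$-complete and the set in (4) is $\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
Theorem \ref{complete.thm} shows that (1) implies the other conditions. Suppose that (1) fails, and take $t$ from Lemma \ref{machine.lem}. Acceptance is $\Sigma^0_1$-complete, so the set in (3) is $\Pi^0_1$-complete. It is therefore not recursively enumerable, and both (2) and (3) fail.

The set $D=\{M\mid s_M\lec t\}$ is recursively enumerable. It contains every rejecting machine and, since derivability implies validity, no accepting machine. The sets of accepting and rejecting machines are effectively inseparable. A recursively enumerable set that contains one member of an effectively inseparable pair of recursively enumerable sets and avoids the other is creative, and hence $\Sigma^0_1$-complete \cite{Rogers}. So $D$, and with it the set in (4), is $\Sigma^0_1$-complete.
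\end{proof}

\begin{cor}\label{undec.cor}
The equational theory of concurrent Kleene algebras is $\Sigma^0_1$-complete. The set of equations $s=t$ with $I(s)=I(t)$ is $\Pi^0_1$-complete, and so has no sound and complete recursively enumerable axiomatisation.
\end{cor}

\begin{proof}
The term $ab$ is neither prefix-stable nor suffix-stable. Apply Theorem \ref{boundary.thm} to any admissible family containing it, and write $s\le t$ as $s+t=t$.
\end{proof}

Lastly, omitting sequential iteration instead of parallel iteration does not yield an axiomatisable fragment.

\begin{prop}\label{nostar.prop}
Validity is $\Pi^0_1$-complete for terms that do not contain ${}^*$.
\end{prop}

\begin{proof}
By Matiyasevich's theorem \cite{Mat}, it is $\Sigma^0_1$-complete to decide whether a finite system of linear equations and equations $v_k=v_iv_j$ has a solution in $\mathbb N$. Take a letter $a_i$ for each unknown $v_i$, and letters $c_e,d_e$ for each product equation $e$. Put
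\[
s=\Big(\mathop{\big\Vert}_e(c_e\cdot d_e\ps)\ps\Big)\cdot\Big(\mathop{\big\Vert}_ia_i\ps\Big).
\]
For $x\in\sem s$, let $v_i$ be the number of $a_i$-vertices. Call $x$ \emph{correct} if
\begin{itemize}
\item[(a)] the linear equations hold, and for each product equation $e\colon v_k=v_iv_j$ there are $v_i$ vertices labelled $c_e$ and $v_k$ vertices labelled $d_e$;
\item[(b)] for each such $e$, every $c_e$-vertex has exactly $v_j$ vertices labelled $d_e$ above it.
\end{itemize}
A correct pomset exists if and only if the system is solvable.

The multisets of labels that violate (a) form an effectively semilinear set. This set is defined by a computable term $t_0$ in $0,1,+,\parallel,{}\ps$, and $x\in I(t_0)$ if and only if $x$ violates (a).

For an equation $e\colon v_k=v_iv_j$, write $a,c,d$ for $a_j,c_e,d_e$, and let $\Delta$ be the set of remaining letters. Put
\[
t_e=\Big(c\cdot\big((da)\ps\parallel((d\parallel d\ps)+(a\parallel a\ps))\big)\Big)\parallel(c\cdot d\ps)\ps\parallel\Delta\ps.
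\]
In a partition witnessing $x\in I(t_e)$, the first thread contains one $c$-vertex and all the $a$-vertices. Each $d$-vertex is above exactly one $c$-vertex, so this thread contains exactly the $d$-vertices above its own $c$-vertex. It therefore has the form $c\,d^{(m)}a^{(v_j)}$, which lies in the ideal of the first factor if and only if $m\ne v_j$. The remaining vertices are always covered by the other two factors. Thus $x\in I(t_e)$ if and only if (b) fails for $e$.

It follows that $s\le t_0+\sum_et_e$ is valid if and only if the system has no solution.
\end{proof}

\section{Conclusions}\label{concl.sect}

The completeness theorem for pomset ideals does not extend to all terms with parallel iteration, and no effective strengthening of the axioms can make it do so. It does extend to every inequality whose right side is prefix-tame or suffix-tame. For admissible families of unnested iterates, no weaker condition suffices.

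Two questions remain open. When parallel iteration is nested, we have proved that tameness is sufficient, but we have no necessary and sufficient condition. Also, our decision procedure is an unbounded search whose termination rests on Higman's lemma, and we have not determined the complexity of validity for tame right sides.

\end{document}
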